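\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Per}{\mathrm{P}}
\newcommand{\dg}{^{\circ}}

\title[The two smallest distances in the plane]{The two smallest distances in the plane:\\ crystallization and a problem\\ of Erd\H{o}s and Vesztergombi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $N\ge 10^6$, the largest total multiplicity of the two smallest distances among $N$ points in the plane, and we show that only subsets of a triangular lattice attain it. This proves a conjecture of Strachan and Swanepoel on a problem of Erd\H{o}s and Vesztergombi. Moreover, a set that misses the maximum by $s$ has all but $O(s^2)$ of its points on a lattice. The proof adapts the angular defect decomposition of Del Nin and De Luca \cite{DD} to twelve neighbors, and applies it to the graph obtained by collapsing a crystal grain to a point.
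\vskip5pt
\noindent\textsc{Keywords:} Crystallization; repeated distances; planar graphs; angular defect; stability.
\vskip5pt
\noindent\textsc{MSC class:} 52C10 (primary); 05C10, 52C15, 82D25 (secondary).
\end{abstract}
\maketitle

\section{Introduction}

Given a set $X$ of $N\ge4$ points in the plane, let $d_1<d_2$ be the two smallest distances between its points, and let $m_1(X)$ and $m_2(X)$ be the numbers of pairs at these distances. A problem of Erd\H{o}s and Vesztergombi (see \cite{Cs,SS}) asks for the value of
\[
f(N):=\max_{\#X=N}\big(m_1(X)+m_2(X)\big).
\]
For the smallest distance alone the answer is classical. Harborth \cite{Ha} showed that the maximum of $m_1$ is $\lfloor 3N-\sqrt{12N-3}\rfloor$, and Heitmann and Radin \cite{HR} showed that all maximizers, that is, all ground states of the sticky disk model, lie in a triangular lattice. Concerning the second distance, Vesztergombi \cite{Ve} proved that $f(N)\le 6N$, and Brass \cite{Br} found the asymptotically sharp bound $m_2\le 24N/7$. Csizmadia \cite{Cs} proved that $m_1+m_2\le 4N$ unless $d_2/d_1$ is $\sqrt3$, $(1+\sqrt5)/2$ or $2\cos15\dg$, and obtained the bound $9N/2$ for the second of these ratios.

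More recently, Strachan and Swanepoel \cite{SS} solved the problem inside the unit triangular lattice. There, $N$ points determine at most
\begin{equation}\label{eq:e}
e(N):=\begin{cases}
6N-4\sqrt{6N-6}&\text{if $N=24k^2-24k+7$ for some $k\in\mathbb N$,}\\
\lfloor 6N-\sqrt{96N-63}\rfloor&\text{otherwise}
\end{cases}
\end{equation}
pairs at distance $1$ or $\sqrt3$, and this value is attained. They conjectured that $f(N)=e(N)$ for all large $N$, and that every extremal set is similar to an extremal subset of the lattice.

We prove this conjecture in a quantitative form. Theorem \ref{thm:main} states that, if $N\ge10^6$ and $d_1=1$, then some unit triangular lattice $\Lambda$ satisfies
\[
m_1(X)+m_2(X)\le e(N)-\tfrac1{100}\sqrt{\#(X\setminus\Lambda)}.
\]

To explain the proof, we read the question as a crystallization problem. Normalize $d_1=1$, set $r:=d_2$, and join two points by a \emph{bond} when their distance is $1$ or $r$. Each point of the lattice has $12$ bonds, so we study the \emph{excess energy}
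\begin{equation}\label{eq:F}
\F(X):=\sum_{x\in X}(12-\deg x)=12\,\#X-2\,\#\{\text{bonds of }X\}.
\end{equation}
For the best lattice sets this is about $2\sqrt{96N}$, whereas for $r\ne\sqrt3$ it is of order $N$ (Section \ref{sec:ratios}). The difficulty lies in the case $r=\sqrt3$, where different crystals can be bonded along a whole interface. For instance, place two lattice half-planes with their boundary rows at distance $\sqrt{11}/2$ and shifted by $1/2$. Then every point of these rows has two bonds across the gap. As the conjecture is an exact statement, we must show that no arrangement of this kind gains even one bond over the lattice.

Our main tool comes from the work of Del Nin and De Luca \cite{DD} on the sticky disk for the sup norm. Extending the discrete Gauss--Bonnet formula of De Luca and Friesecke \cite{DF}, they express the number of missing bonds through \emph{angular defects}, regroup these by faces, and localize the resulting identity to a chosen family of faces. They then distribute the defect of each face among its sides. After some preliminaries in Section \ref{sec:prelim}, we carry out this scheme for twelve neighbors in Section \ref{sec:decomposition}. Our localization collapses a \emph{grain} $Z$, that is, a connected piece of $X$ in one lattice, to a single vertex. This writes $\F(X)-\F(Z)$ exactly as a constant plus a sum of face defects.

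In Section \ref{sec:crystallization} the decomposition is used twice. Combined with isoperimetric inequalities, it shows that a nearly optimal set has a grain containing $95\%$ of the points. (Isoperimetry is used in a similar way by Lavoll\'ee and Swanepoel \cite{LS} for matchstick graphs.) We then collapse this grain. The only faces with negative defect are now those with two sides, and their neighbors compensate for them. What is left over shows that $y$ points outside the grain cost at least $\frac4{\sqrt3}\sqrt y$, which is more than it would cost to put them on the lattice.

We close with two comments. First, what is known about extremal lattice sets now holds without the lattice constraint. For instance, by \cite{SS}, the extremal set is unique up to similarity when $N=24k^2-24k+7\ge 10^6$. Second, the lattice theorem of \cite{SS}, which we use as a black box, is partly computer-assisted; the arguments below need no computer.

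\section*{Notation}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|c}
\textbf{Symbol}&\textbf{Meaning}&\textbf{Defined in}\\\hline
$\F(X)$&Excess energy&\eqref{eq:F}\\
$\A^r$, $\A$&Admissible sets for the ratios $r$ and $\sqrt3$&Sec.~\ref{sec:prelim}\\
$g(N)$&Least excess energy of $N$ lattice points&\eqref{eq:g}\\
$\Per(\T)$&Perimeter of a family $\T$ of unit triangles&Subsec.~\ref{sub:known}\\
$\HH$, $\HH/Z$&Plane graph of $X$, and its quotient by a grain&Subsec.~\ref{sub:graph}\\
$k(F)$, $\mu(F)$&Numbers of sides and of marked angles of a face&Subsec.~\ref{sub:defects}\\
$\delta(F)$&Defect of a face&\eqref{eq:delta}
\end{tabular}
\end{center}

\section{Preliminaries on bond graphs}\label{sec:prelim}

For $r>1$, let $\A^r$ be the family of finite sets $X\subset\mathbb R^2$ in which any two points are at distance $1$ or at least $r$. We put $\A:=\A^{\sqrt3}$. A pair at distance $1$ is a \emph{short bond} and a pair at distance $r$ is a \emph{long bond}. We draw bonds as segments, and degrees and connectedness refer to the graph of all bonds unless stated otherwise. A long bond is an \emph{ear} if some point of $X$, called a \emph{tip}, is at distance $1$ from both of its ends. A \emph{unit triangle} is a triangle made of three short bonds.

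\subsection{Angles and crossings}

\begin{lemma}[Angles]\label{lem:angles}
Let $X\in\A^r$ with $r\le2$, and let $\alpha$ be the angle between two bonds with a common end.
\begin{enumerate}
\item If both are short, then $\alpha=60\dg$ or $\alpha\ge\gamma:=2\arcsin\frac r2$.
\item If exactly one is short, then either $\alpha=\arccos\frac r2$ and the long one is an ear, or $\alpha\ge\theta:=\arccos\frac1{2r}$.
\item If both are long, then $\alpha\ge\beta:=2\arcsin\frac1{2r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The other two ends are at distance $1$ or at least $r$. Apply the law of cosines.
\end{proof}

For $r=\sqrt3$ we have $\gamma=120\dg$, $\arccos\frac r2=30\dg$, $\theta>73\dg$ and $\beta>33\dg$. In particular, a vertex of the convex hull of $X\in\A$ has degree at most $6$.

\begin{lemma}[Crossings]\label{lem:cross}
Let $X\in\A^r$. A point of $X$ can lie in the interior of a bond only if $r=2$ and the bond is an ear. Two short bonds never cross. Moreover:
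\begin{enumerate}
\item if a short and a long bond cross, then $r=\sqrt3$ and they are the diagonals of a rhombus made of two unit triangles;
\item if two long bonds cross, then at least one is an ear;
\item if two long bonds cross and $r=\sqrt3$, then they can be written as $ac$ and $bd$, where $d,a,b,c$ are consecutive vertices of a regular hexagon of side $1$. In particular both are ears.
\end{enumerate}
\end{lemma}
\begin{proof}
An interior point of a bond is at distance less than $r$ from both ends. If it belongs to $X$, both distances equal $1$, which gives the first assertion.

Let now $ac$ and $bd$ cross. In the convex quadrilateral $abcd$, any two opposite sides have total length less than $|a-c|+|b-d|$. Hence the diagonals are not both short. If one of them is short, all sides are shorter than $r$, so they have length $1$, and the parallelogram law gives $1+r^2=4$. If both are long, each pair of opposite sides contains a short one. After relabeling, $ab$ and $bc$ are short, so $ac$ is an ear.

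If in addition $r=\sqrt3$, the bond $bd$ splits the angle $abc$, which measures $120\dg$. We may assume that it makes an angle of at most $60\dg$ with $ba$. By Lemma \ref{lem:angles}(2) this angle is $30\dg$. Thus $|a-d|=1$ and the angle $dab$ is $120\dg$, which proves (3).
\end{proof}

\subsection{Lattices and grains}
By a \emph{lattice} we mean an isometric copy of $\mathbb Z(1,0)+\mathbb Z(\frac12,\frac{\sqrt3}2)$. The squared distances up to $12$ in a lattice are $1,3,4,7,9,12$. For each of these values except $7$ there are just six lattice vectors, and they differ by rotations through multiples of $60\dg$. Therefore
\begin{equation}\label{eq:unique}
\text{two points at distance $1$, $\sqrt3$, $2$, $3$ or $2\sqrt3$ lie in exactly one lattice.}
\end{equation}

\begin{lemma}[Points off a lattice]\label{lem:off}
Let $\Lambda$ be a lattice and $p\notin\Lambda$. Then at most two points of $\Lambda$ are at distance $1$ or $\sqrt3$ from $p$, and at most one is at distance $1$.
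\end{lemma}
\begin{proof}
Let $z\ne z'$ be two such points. Since $|z-z'|^2\in\{1,3,4,7,9,12\}$, the law of cosines leaves the following values for the angle $zpz'$, rounded to one decimal.
\[
\begin{array}{c|c|c}
\text{distances from }p&\text{first kind}&\text{second kind}\\\hline
1,\ 1&60\dg,\ 120\dg,\ 180\dg&\text{none}\\
1,\ \sqrt3&30\dg,\ 90\dg&73.2\dg,\ 150\dg\\
\sqrt3,\ \sqrt3&60\dg,\ 120\dg,\ 180\dg&33.6\dg,\ 70.5\dg,\ 99.6\dg
\end{array}
\]
For an angle of the first kind, $p,z,z'$ lie in a common lattice and $|z-z'|\neq\sqrt7$. By \eqref{eq:unique} this lattice is $\Lambda$, which is impossible. So only the second kind occurs, and at most one point is at distance $1$.

Suppose there are three points. If all are at distance $\sqrt3$, then their three angles add up to $360\dg$ or one is the sum of the other two. The last row allows neither. If one is at distance $1$, then the second row shows that the other two subtend $60\dg$, $76.8\dg$, $136.8\dg$ or $146.4\dg$. None of these is of the second kind in the last row.
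\end{proof}

\begin{definition}
A \emph{grain} of $X\in\A$ is a connected component $Z$ of $X\cap\Lambda$, for some lattice $\Lambda$.
\end{definition}

A point of $X\setminus Z$ that is bonded to $Z$ does not lie in $\Lambda$. So Lemma \ref{lem:off} gives:
\begin{equation}\label{eq:two}
\text{each point of $X\setminus Z$ has at most two bonds to $Z$, at most one of them short.}
\end{equation}
Call \emph{wheel} the set formed by the vertices and the center of a regular hexagon of side $1$. A wheel lies in a lattice, and its distances are $1$, $\sqrt3$ and $2$. By \eqref{eq:unique},
\begin{equation}\label{eq:wheel}
\text{if $S\subseteq X$ is connected, lies in a wheel, and $\#(S\cap Z)\ge2$, then $S\subseteq Z$.}
\end{equation}
A \emph{vacancy} of $X$ is a point outside $X$ that is the center of a wheel whose other six points belong to $X$.

\subsection{Three known results}\label{sub:known}
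The first is \cite[Theorem 2]{SS}: for $N\ge3$, the largest number of bonds of an $N$-point subset of a lattice is $e(N)$. Equivalently, the least excess energy of such a set is $g(N):=12N-2e(N)$. From \eqref{eq:e},
\begin{equation}\label{eq:g}
2\sqrt{96(N-1)}\le g(N)\le2\sqrt{96N}+2.
\end{equation}
The function $g$ is nondecreasing, since deleting a vertex of the convex hull removes at most $6$ bonds.

The second is the inequality of Groemer and Oler \cite{Gr,Ol}. If $N$ points are at mutual distance at least $1$, and their convex hull has area $A$ and perimeter $L$ (twice the length, for a segment), then $N\le\frac2{\sqrt3}A+\frac12L+1$. As $4\pi A\le L^2$, it follows that $2\sqrt3\,\pi N\le(L+4)^2$. Hence
\begin{equation}\label{eq:oler}
12+\tfrac5{\sqrt3}L\ge\tfrac5{\sqrt3}(L+4)\ge9.52\sqrt N.
\end{equation}

The third is due to Harary and Harborth \cite{HaHa}: an edge-connected union of $t$ cells of the triangular tiling has at least $\frac12(3t+\sqrt{6t})$ edges, and thus at least $\sqrt{6t}$ boundary edges. Given a family $\T$ of unit triangles of $X\in\A$, let $\Per(\T)$ be the number of bonds that are a side of exactly one member of $\T$. Split $\T$ into edge-connected classes, of sizes $t_1\ge t_2\ge\dots$. Each class lies in a lattice, so
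\begin{equation}\label{eq:HH}
\Per(\T)\ge\sum_i\sqrt{6t_i}\ge\sqrt{6\,\#\T}.
\end{equation}

\section{Energy decomposition}\label{sec:decomposition}

Throughout this section $r=\sqrt3$. We first extract a plane graph from the bonds, then define the defects of its faces, and finally estimate them from below.

\subsection{The plane graph and its quotients}\label{sub:graph}
Let $X\in\A$. A long bond is \emph{hidden} if it crosses another bond. The bonds that are not hidden are called \emph{edges}, and by Lemma \ref{lem:cross} they form a plane graph $\HH$ on $X$. Every unit triangle is a face of $\HH$. An edge is \emph{inner} if it is a side of two unit triangles.

\begin{lemma}[Hidden bonds]\label{lem:hidden}
Every hidden bond is an ear, so $\HH$ is connected if $X$ is. Moreover:
\begin{enumerate}
\item the hidden bonds with two tips correspond bijectively to the inner edges, each crossing the corresponding edge;
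\item a hidden bond with one tip subtends at that tip an angle of a face of $\HH$, which we call a \emph{marked} angle;
\item along the boundary of its face, each marked angle is preceded or followed by another marked angle.
\end{enumerate}
\end{lemma}
\begin{proof}
Hidden bonds are ears by Lemma \ref{lem:cross}. If an ear has two tips, these are joined by an inner edge that crosses it. Conversely, every inner edge arises in this way from the long diagonal of its rhombus. This proves (1).

A hidden bond with one tip crosses no short bond, by Lemma \ref{lem:cross}(1), and hence crosses no edge. The triangle that it spans with its tip contains no further point of $X$. So no edge leaves the tip into this triangle, which is (2).

Such a bond must cross a long bond. Let $d,a,b,c$ be as in Lemma \ref{lem:cross}(3). The center of the hexagon is not in $X$, since it would be a second tip of both $ac$ and $bd$. So both have one tip, and the angles $dab$ and $abc$ are both marked. This proves (3).
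\end{proof}

A marked angle measures $120\dg$ and lies between short edges. Thus a piece of the boundary of a face in which all intermediate angles are marked runs along a regular hexagon of side $1$ whose center is not in $X$.

Now let $X$ be connected, let $Z\ne X$ be a grain, and put $Y:=X\setminus Z$. By \eqref{eq:wheel}, an ear with both ends in $Z$ has its tips in $Z$, so the restriction of $\HH$ to $Z$ is connected. We contract a spanning tree of this restriction to one vertex and delete the resulting loops. This gives a connected loopless plane multigraph $\HH/Z$, whose edges are the edges of $\HH$ with an end in $Y$.

Consider a unit triangle, a rhombus made of two unit triangles, or the path around one marked angle or around two consecutive ones. By \eqref{eq:wheel}, each of these either lies in $Z$ or has at most one point in $Z$. In the second case its edges, and the angles inside it, persist in $\HH/Z$. Consequently:
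\begin{itemize}
\item the unit triangles not contained in $Z$ are faces of $\HH/Z$, which we call \emph{crystallized};
\item the hidden bonds with an end in $Y$ correspond bijectively to the inner edges and the marked angles of $\HH/Z$;
\item Lemma \ref{lem:hidden}(3) also holds in $\HH/Z$.
\end{itemize}
A single point of $X$ is a grain for a generic lattice through it. With this choice, $\HH/Z=\HH$ and $\F(Z)=12$.

\subsection{Angular defects}\label{sub:defects}
In analogy with \cite{DD}, we assign to an angle $\alpha$ the defect $\alpha/30\dg-1$. The defects of the angles of $\HH$ at a vertex $x$ add up to $12-\deg_\HH x$, and those of a bounded face with $k$ sides add up to $5k-12$. Each hidden bond lowers $\F$ by a further $2$. If it has two tips, we charge $1$ to each of the two unit triangles that it traverses. Otherwise we charge $2$ to the face with the marked angle.

This leads to the following definition. For any face $F$ of $\HH/Z$, including the unbounded one, let $k(F)$ be the length of its boundary walk and $\mu(F)$ the number of its marked angles. Its \emph{defect} is
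\begin{equation}\label{eq:delta}
\delta(F):=\begin{cases}
3-\#\{\text{inner sides of }F\}&\text{if $F$ is crystallized,}\\
5k(F)-12-2\mu(F)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}[Energy decomposition relative to a grain]\label{thm:dec}
Let $X\in\A$ be connected and let $Z\neq X$ be a grain. Then
\[
\F(X)=\F(Z)+12+\sum_{F\text{ face of }\HH/Z}\delta(F).
\]
In particular, if $\#X\ge2$, then $\F(X)=24+\sum_F\delta(F)$, with the sum over the faces of $\HH$.
\end{theorem}
\begin{proof}
Let $y:=\#Y$, let $m$ be the number of edges of $\HH/Z$, and let $h$ be the number of hidden bonds with an end in $Y$. By \eqref{eq:F},
\[
\F(X)-\F(Z)=12y-2m-2h.
\]
By Euler's formula $\HH/Z$ has $m-y+1$ faces, and their lengths add up to $2m$. Each of the $h$ hidden bonds is charged $2$ in total. Hence
\[
\sum_F\delta(F)=10m-12(m-y+1)-2h=12y-2m-2h-12.\qedhere
\]
\end{proof}

\subsection{Lower bounds for the defects}
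The first estimate holds in every quotient.

\begin{lemma}\label{lem:side}
If a face $F$ of $\HH/Z$ is not crystallized and $k(F)\ge3$, then $\delta(F)\ge k(F)$.
\end{lemma}
\begin{proof}
Write $k=k(F)$ and $\mu=\mu(F)$. For $k\ge6$ the claim follows from $\mu\le k$. Let $3\le k\le5$. If $\mu\ge k-1$, the $k$ sides of $F$ form in $\HH$ a path along a regular hexagon. Its two ends are distinct, but coincide in $\HH/Z$, so both lie in $Z$. By \eqref{eq:wheel} the whole path lies in $Z$, a contradiction. Hence $\mu\le k-2$. For $k=3$ this forces $\mu=0$, by Lemma \ref{lem:hidden}(3). Thus $\delta(F)\ge3,4,7$ for $k=3,4,5$, respectively.
\end{proof}

In $\HH$ itself we need a larger share for the short sides. Let $a(F)$ be the number of short edges in the boundary walk of $F$, counted with multiplicity.

\begin{lemma}\label{lem:short}
Let $X\in\A$ be connected and without vacancies, with $\#X\ge2$, and let $L$ be the perimeter of its convex hull.
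\begin{enumerate}
\item Every bounded face $F$ of $\HH$ that is not crystallized satisfies $\delta(F)\ge\frac32a(F)$.
\item The unbounded face $F_\infty$ satisfies $\delta(F_\infty)+12\ge\frac32a(F_\infty)+\frac5{\sqrt3}L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\mu\ge k-1$, the boundary of $F$ is a closed walk along a regular hexagon, whose center is then a vacancy. So $\mu\le k-2$ and $\delta\ge3k-8$, which suffices for $k\ge6$. For smaller $k$ we use Lemma \ref{lem:hidden}(3).

If $k=3$, then $\mu=0$, so $\delta=3$, while $a\le2$. If $k=4$ and $\mu>0$, two consecutive angles are marked and the fourth side has length $2$, which is impossible. So $k=4$ gives $\delta=8$. If $k=5$ and $\mu\le2$, then $\delta\ge9$. If $k=5$ and $\mu=3$, the marked angles are consecutive and the fifth side is long, so $\delta=7$ and $a=4$.

(2) Cut the boundary walk of $F_\infty$ at its unmarked angles, and replace each piece by the chord joining its ends. At every vertex of the convex hull, $F_\infty$ has an angle larger than $180\dg$, which is unmarked. Therefore the chords form a closed polygon through all these vertices, and its length is at least $L$.

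A piece with $j$ marked angles contributes $5(j+1)-2j=3j+5$ to $\delta(F_\infty)+12$. If $j=0$, the piece is one edge. For a long edge we have $5=\frac5{\sqrt3}\sqrt3$, and for a short edge $5\ge\frac32+\frac5{\sqrt3}$. Otherwise $j\ge2$, the piece has $j+1$ short edges, and its chord has length at most $2$. In this case $3j+5\ge\frac32(j+1)+\frac{10}{\sqrt3}$. Summing over the pieces gives the claim.
\end{proof}

\begin{proposition}\label{prop:global}
Let $X\in\A$ have $N$ points and no vacancies, and let $\T$ be the family of all its unit triangles. Then
\[
\F(X)\ge9.52\sqrt N+\tfrac52\Per(\T)\qquad\text{and}\qquad\F(X)\ge2N-\#\T.
\]
\end{proposition}
\begin{proof}
The quantities $\F$, $N$, $\Per(\T)$ and $\#\T$ are additive over connected components, and the square root is subadditive. So we may assume that $X$ is connected. We may also assume that $N\ge3$, the other cases being immediate.

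The defects of the crystallized faces add up to $\Per(\T)$. Each edge counted in $\Per(\T)$ is also a short side of a face that is not crystallized. Hence Theorem \ref{thm:dec} and Lemma \ref{lem:short} give
\[
\F(X)\ge12+\tfrac5{\sqrt3}L+\Per(\T)+\tfrac32\Per(\T),
\]
and the first inequality follows from \eqref{eq:oler}.

By Euler's formula, $2N-\#\T=4+\sum(k(F)-2)$, where the sum runs over the faces that are not crystallized. By Theorem \ref{thm:dec} and Lemma \ref{lem:side}, this is at most $\F(X)$.
\end{proof}

\section{Ratios other than $\sqrt3$}\label{sec:ratios}

We need a bound that covers all $r\neq\sqrt3$ at once. For $r\ne2\cos15\dg$, better constants are given in \cite{Cs}. We include a short proof to keep the argument self-contained.

\begin{proposition}\label{prop:ratios}
If $r\ne\sqrt3$, every $X\in\A^r$ with $N$ points has at most $\frac{33}7N$ bonds.
\end{proposition}
\begin{proof}
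By Lemma \ref{lem:cross}, the bonds that are not ears form a plane graph $\HH'$, which has $m\le3N$ edges. If $r>2$ there are no ears and we are done. If $r<(1+\sqrt5)/2$, all angles in Lemma \ref{lem:angles} exceed $36\dg$, so all degrees are at most $9$ and there are at most $9N/2$ bonds. In the remaining range,
\[
\gamma\ge108\dg,\qquad\gamma\ne120\dg,\qquad\theta\ge72\dg,\qquad\beta>28\dg.
\]
For $x\in X$, let $d(x)$ be its degree in $\HH'$ and $\varepsilon(x)$ the number of ears with tip $x$. We claim that
\begin{equation}\label{eq:ears}
d(x)+\tfrac72\varepsilon(x)\le12.
\end{equation}
If $\varepsilon(x)=0$, this holds because edges of $\HH'$ meet at angles larger than $28\dg$.

Otherwise the short bonds at $x$ divide the plane into at least two sectors, each of angle $60\dg$ or at least $\gamma$. Every ear with tip $x$ spans a single sector, of angle $\gamma$. Indeed, if it spanned several, they would all measure $60\dg$. Then $\gamma=180\dg$ and two short bonds would meet at $120\dg$, against Lemma \ref{lem:angles}(1). Note also that a sector containing $j\ge1$ long edges of $\HH'$ has angle at least $144\dg+28\dg(j-1)$.

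Suppose $\varepsilon(x)=1$. A sector with $j\ge0$ long edges has angle at least $28\dg(j+1)+32\dg$, and the sector spanned by the ear has angle at least $28\dg(j+1)+80\dg$. Summing, we get $28\,d(x)+112\le360$, so $d(x)\le8$.

Suppose $\varepsilon(x)\ge2$, and take two sectors spanned by ears. There is a third short bond at $x$, so the remaining angle $360\dg-2\gamma$ is positive, and hence lies between $60\dg$ and $144\dg$. It contains no further sector of angle $\gamma$, since $360\dg-3\gamma$ is nonzero and less than $60\dg$. Thus $\varepsilon(x)=2$ and $\gamma\le150\dg$. If $\gamma\ge144\dg$, each of the two sectors contains at most one long edge and the remaining angle contains no edge, so $d(x)\le5$. If $\gamma<144\dg$, the two sectors contain no edge and the remaining angle contains at most one, so $d(x)\le4$. This proves \eqref{eq:ears}.

Summing \eqref{eq:ears} over $x$, we find at most $\frac{24}7N-\frac47m$ ears. So the number of bonds is at most $\frac{24}7N+\frac37m\le\frac{33}7N$.
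\end{proof}

\begin{remark}
The constant is optimal, as shown by the dodecagonal configuration associated with the bound $m_2\le 24N/7$ of \cite{Br}. Take the vertices of the tiling by regular dodecagons and triangles of side $1$, together with the centers of the dodecagons. Here $r=2\cos15\dg$, and each period has $7$ points, $9$ short bonds and $24$ long bonds.
\end{remark}

\section{Crystallization}\label{sec:crystallization}

We can now state and prove our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a set of $N\ge10^6$ points in the plane with smallest distance $1$. Then there is a lattice $\Lambda$ such that
\begin{equation}\label{eq:main}
m_1(X)+m_2(X)\le e(N)-\tfrac1{100}\sqrt{\#(X\setminus\Lambda)}.
\end{equation}
In particular $f(N)=e(N)$, and the sets attaining $f(N)$ are exactly those similar to an $N$-point subset of a lattice with $e(N)$ bonds.
\end{theorem}

\begin{remark}
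Some restriction on $N$ is needed, because the regular pentagon gives $f(5)=10$, while $e(5)=9$. We have not optimized the threshold, and we do not determine $f(N)$ below it. The square root in \eqref{eq:main} is of the right order. To see this, let $3\le k\le N/3$ and place two extremal lattice sets, with $N-k$ and $k$ points, far apart and in general position. Every lattice misses at least $k$ of the points, and the excess energy is $g(N-k)+g(k)\le g(N)+O(\sqrt k)$.
\end{remark}

The proof rests on two facts. The first is that low energy forces one grain to dominate.

\begin{lemma}[A large grain]\label{lem:large}
Let $X\in\A$ have $N\ge10^6$ points and no vacancies. If $\F(X)\le g(N)+\frac1{50}\sqrt N$, then $X$ has a grain with at least $0.95N$ points.
\end{lemma}
\begin{proof}
By \eqref{eq:g} we have $\F(X)\le19.62\sqrt N$. Proposition \ref{prop:global} then gives $\Per(\T)\le4.04\sqrt N$ and $\#\T\ge1.98N$. Write the sizes of the edge-connected classes of $\T$ as $t_i=2N\tau_i$, in decreasing order. Using \eqref{eq:HH}, we obtain
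\[
\sum_i\tau_i\ge0.99,\qquad\sum_i\sqrt{\tau_i}\le\frac{4.04}{\sqrt{12}}<1.167.
\]
Since $\sum_i\tau_i\le\sqrt{\tau_1}\sum_i\sqrt{\tau_i}$, it follows that $\tau_1>\frac12$. The function $\tau\mapsto\sqrt\tau+\sqrt{0.99-\tau}$ decreases on $[\frac12,0.99]$. So $\tau_1\le0.95$ would imply
\[
\sum_i\sqrt{\tau_i}\ge\sqrt{\tau_1}+\sqrt{0.99-\tau_1}\ge\sqrt{0.95}+\sqrt{0.04}>1.174,
\]
a contradiction. Hence $\tau_1>0.95$. A point lies in at most six unit triangles, so the largest class has at least $t_1/2>0.95N$ vertices. They all belong to one grain.
\end{proof}

The second fact is that the points outside a grain always cost energy, however they are attached to it.

\begin{proposition}[Energy outside a grain]\label{prop:outside}
Let $X\in\A$ be connected, let $Z$ be a grain, and suppose that $y:=\#(X\setminus Z)\ge1$. Then
\[
\F(X)\ge\F(Z)+4+\tfrac4{\sqrt3}\sqrt y.
\]
\end{proposition}
\begin{proof}
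We argue by induction on $y$, writing $Y:=X\setminus Z$. If $y=1$, then \eqref{eq:two} gives $\F(X)\ge\F(Z)+8$, which suffices. Let $y\ge2$.

\smallskip
\emph{Step 1: a reduction.} Suppose that all the edges of $\HH$ at some $p\in Y$ end in $Z$. By \eqref{eq:two} there are at most two of them, and at most one is short. Any hidden bond at $p$ is an ear whose tip is the other end of this short edge, so there are at most two hidden bonds at $p$. Thus $\deg p\le4$ and $\F(X)\ge\F(X\setminus\{p\})+4$. Every neighbor of $p$ lies in $Z$ or is bonded to $Z$, so $X\setminus\{p\}$ is connected, and $Z$ is still a grain of it. The claim follows by induction, since $\frac4{\sqrt3}(\sqrt y-\sqrt{y-1})\le4$.

We may therefore assume that every point of $Y$ is joined by an edge to another point of $Y$.

\smallskip
\emph{Step 2: distributing the defects.} Call \emph{digon} a face of $\HH/Z$ of length $2$. As $\HH/Z$ is connected and has at least three vertices, a digon is bounded by two parallel edges. By \eqref{eq:two}, these are the only two edges from some $p\in Y$ to $Z$, and they are not both short. So a digon has no marked angle, and its defect is $-2$. No edge lies on two digons. Otherwise both would be bounded by the same two edges, and $p$ would have no third edge, contrary to Step 1.

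Call an edge of $\HH/Z$ \emph{exposed} if it is not inner and does not lie on a digon. Let $M$ be the number of exposed edges. We let each digon give $-1$ to both of its sides, and we let every other face give $1$ to each of its sides that is not inner. By \eqref{eq:delta} and Lemma \ref{lem:side}, no face gives away more than its defect. Inner edges and sides of digons receive $0$ in total, and exposed edges receive $2$. Theorem \ref{thm:dec} yields
\begin{equation}\label{eq:M}
\F(X)\ge\F(Z)+12+2M.
\end{equation}

\smallskip
\emph{Step 3: counting the points of $Y$.} Let $Y_0$ be the set of points of $Y$ that lie in six unit triangles, and let $Y_1:=Y\setminus Y_0$. We claim that every $p\in Y_1$ is an end of an exposed edge.

Take an edge from $p$ to another point of $Y$. It does not lie on a digon, so we are done unless it is inner. In that case it belongs to a maximal fan of consecutive unit triangles around $p$, which does not close up. The two extreme edges of the fan are short and not inner. By \eqref{eq:two} one of them ends in $Y$, and that one is exposed. This proves the claim, and so $\#Y_1\le2M$.

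Now let $\T_Y$ be the family of unit triangles not contained in $Z$. An edge counted in $\Per(\T_Y)$ belongs to $\HH/Z$ and is not inner. If it is not exposed, it lies on a digon, so it is the unique short edge from some $p\in Y_1$ to $Z$. Hence
\[
\Per(\T_Y)\le M+\#Y_1\le3M.
\]
By \eqref{eq:HH} we get $\#\T_Y\le\frac32M^2$. Counting incidences gives $6\,\#Y_0\le3\,\#\T_Y$. Altogether
\[
y\le\tfrac34M^2+2M\le\tfrac34\big(M+\tfrac43\big)^2.
\]
Thus $2M\ge\frac4{\sqrt3}\sqrt y-\frac83$, and \eqref{eq:M} completes the proof.
\end{proof}

It remains to compare this cost with the growth of $g$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ be the second smallest distance, so that $X\in\A^r$. Inequality \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
\F(X)\ge g(N)+\tfrac1{50}\sqrt{\#(X\setminus\Lambda)}.
\end{equation}
If $r\ne\sqrt3$, then Proposition \ref{prop:ratios} and \eqref{eq:g} give $\F(X)\ge\frac{18}7N>g(N)+\frac1{50}\sqrt N$, and any lattice will do. So let $X\in\A$.

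We first remove the vacancies. Let $v$ be one of them. A point at distance $\rho\in(0,\sqrt3)$ from $v$ is within distance $(\rho^2-\sqrt3\rho+1)^{1/2}<1$ of a vertex of the hexagon around $v$. So the six vertices are the only points of $X$ closer to $v$ than $\sqrt3$. Therefore $X\cup\{v\}\in\A$, and $\F(X\cup\{v\})\le\F(X)$ because $v$ has at least six bonds. The convex hull does not change, so after finitely many steps no vacancy is left. Since $g$ is nondecreasing, \eqref{eq:goal} for the enlarged set implies \eqref{eq:goal} for $X$. Thus we may assume that $X$ has no vacancies.

We may also assume that $\F(X)\le g(N)+\frac1{50}\sqrt N$, as otherwise \eqref{eq:goal} holds for every lattice. By Lemma \ref{lem:large} there is a grain $Z$, contained in a lattice $\Lambda$, with $y:=\#(X\setminus Z)\le N/20$. By \cite{SS} we have $\F(Z)\ge g(N-y)$, which proves \eqref{eq:goal} if $y=0$.

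Let $y\ge1$. We apply Proposition \ref{prop:outside} to the connected component of $X$ containing $Z$, unless this component equals $Z$. By Proposition \ref{prop:global}, any other component, say with $n$ points, has excess energy at least $9.52\sqrt n\ge4+\frac4{\sqrt3}\sqrt n$. Adding up, we obtain
\[
\F(X)\ge g(N-y)+4+\tfrac4{\sqrt3}\sqrt y.
\]
On the other hand, \eqref{eq:g} and the bounds $y\le N/20$ and $N\ge10^6$ give
\[
g(N)-g(N-y)\le2+\frac{2\sqrt{96}\,(y+1)}{\sqrt N+\sqrt{N-y-1}}\le2+\frac{10(y+1)}{\sqrt N}\le3+\sqrt{5y}.
\]
Since $\frac4{\sqrt3}-\sqrt5>\frac1{50}$ and $\#(X\setminus\Lambda)\le y$, inequality \eqref{eq:goal} follows.

In particular $f(N)\le e(N)$. A set attaining $e(N)$, scaled so that its smallest distance is $1$, has $r=\sqrt3$ and lies in a lattice by \eqref{eq:main}. Conversely, by \cite{SS} there are $N$-point subsets of a lattice with $e(N)$ bonds. Such a set has at most $3N<e(N)$ bonds of each length. So its two smallest distances are $1$ and $\sqrt3$, and $m_1+m_2=e(N)$.
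\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} P. Brass, The maximum number of second smallest distances in finite planar sets, \emph{Discrete Comput. Geom.} 7 (1992), 371--379.

\bibitem{Cs} G. Csizmadia, The multiplicity of the two smallest distances among points, \emph{Discrete Math.} 194 (1999), 67--86.

\bibitem{DF} L. De Luca and G. Friesecke, Crystallization in two dimensions and a discrete Gauss--Bonnet theorem, \emph{J. Nonlinear Sci.} 28 (2018), 69--90.

\bibitem{DD} G. Del Nin and L. De Luca, The square sticky disk: crystallization and Gamma-convergence to the octagonal anisotropic perimeter, arXiv:2503.20439 (2025).

\bibitem{Gr} H. Groemer, \"Uber die Einlagerung von Kreisen in einen konvexen Bereich, \emph{Math. Z.} 73 (1960), 285--294.

\bibitem{HaHa} F. Harary and H. Harborth, Extremal animals, \emph{J. Combin. Inform. System Sci.} 1 (1976), 1--8.

\bibitem{Ha} H. Harborth, L\"osung zu Problem 664A, \emph{Elem. Math.} 29 (1974), 14--15.

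\bibitem{HR} R. C. Heitmann and C. Radin, The ground state for sticky disks, \emph{J. Stat. Phys.} 22 (1980), 281--287.

\bibitem{LS} J. Lavoll\'ee and K. Swanepoel, A tight bound for the number of edges of matchstick graphs, \emph{Discrete Comput. Geom.} 72 (2024); arXiv:2209.09800.

\bibitem{Ol} N. Oler, An inequality in the geometry of numbers, \emph{Acta Math.} 105 (1961), 19--48.

\bibitem{SS} C. Strachan and K. Swanepoel, Edge isoperimetry of lattices, arXiv:2503.09591 (2025).

\bibitem{Ve} K. Vesztergombi, Bounds on the number of small distances in a finite planar set, \emph{Studia Sci. Math. Hungar.} 22 (1987), 95--101.

\end{thebibliography}

\end{document}
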